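\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{crl}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title[The isomorphism problem for algebraic curves]{The isomorphism problem for algebraic curves with singularities on the boundary}
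\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be the part of an algebraic set that lies in the unit ball $\B_d$, let $\H_V$ be the restriction of the Drury--Arveson space to $V$, and let $\M_V$ be its multiplier algebra. We solve the isomorphism problem for all algebraic curves, with no assumption on their singularities or on the way they meet the sphere. Namely, $\M_V \cong \M_W$ if and only if there is a bijection $V \to W$ which, together with its inverse, extends holomorphically to hyperbolic balls of a fixed radius, with values in the ball. Whether a biholomorphism induces an isomorphism can be tested on $N$-point subsets, where $N$ depends only on $d$ and the degrees. The geometric criterion is false for surfaces.

The main tool is a Whitney-type description of $\H_V$ that holds for every algebraic variety, of any dimension, with constants depending only on $d$ and the degree.
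\end{abstract}

\maketitle

\section{Introduction}

\subsection{The isomorphism problem}
Let $\B_d$ be the open unit ball of $\C^d$, $d<\infty$. \emph{The Drury--Arveson space} $H^2_d$ is the Hilbert function space on $\B_d$ with kernel $(1-\langle z,w\rangle)^{-1}$, and $\M_d$ is its multiplier algebra. For $V \subset \B_d$ put
\[
\H_V = H^2_d|_V, \qquad \M_V = \M_d|_V,
\]
with the quotient norms. Then $\M_V$ is the multiplier algebra of $\H_V$ \cite[Proposition 2.6]{DRS15}. If $d=\infty$ is also allowed, every irreducible complete Pick algebra on a separable space is of this form \cite{AM00}.

\textbf{The isomorphism problem:} which geometric relation between two varieties $V$ and $W$ is equivalent to $\M_V\cong\M_W$?

Here and below $\cong$ means isomorphism of algebras. The problem goes back to \cite{DRS11, DRS15} and is surveyed in \cite{SS16}. The results closest to ours are the following.
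\begin{itemize}
\item Under mild assumptions an isomorphism is the composition with a biholomorphism \cite{DRS15}. This map has to be bi-Lipschitz in the pseudohyperbolic metric, but that condition is not sufficient in general \cite{DHS15}.
\item Homogeneous varieties have isomorphic algebras if and only if they are biholomorphic \cite{DRS11, Har12}.
\item If a finite Riemann surface is embedded smoothly and injectively up to the boundary, and transversally to the sphere, then $\M_V=H^\infty(V)$ \cite{APV03, ARS08, KMS13}.
\item One self-crossing on the sphere destroys this equality \cite{DHS15}. For analytic discs attached to the sphere, Mironov \cite{Mir24} proved that isomorphisms preserve the self-crossings and certain ratios of derivatives at them. He obtained a continuum of rational discs with the same self-crossing and pairwise non-isomorphic algebras, and asked whether his invariants are complete.
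\end{itemize}
Thus $\M_V$ remembers something about the singularities of $V$ on the sphere. We determine exactly what it remembers when $V$ is an algebraic curve.

\subsection{Algebraic curves}\label{sub:curves}
\begin{definition}
\emph{An algebraic variety in $\B_d$} is a non-empty set $V=X\cap\B_d$, where $X\subset\C^d$ is an algebraic set. We take $X$ to be the Zariski closure of $V$. \emph{The degree} of $V$ is the sum of the degrees of the irreducible components of $X$. If they all have dimension one, $V$ is \emph{an algebraic curve}.
\end{definition}
A curve may be reducible and of any genus. On the sphere it may have cusps, any number of mutually tangent branches, and branches tangent to the sphere.

Let $\f_a$ be the involutive automorphism of $\B_d$ exchanging $a$ and $0$. The hyperbolic distance is $\dist(a,z)=\operatorname{artanh}|\f_a(z)|$, and $B(a,r)$ is the open hyperbolic ball.

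\begin{definition}
A map $F\colon V\to W$ is \emph{uniformly holomorphic} if there is $r>0$ such that, for every $a\in V$, the restriction of $F$ to $V\cap B(a,r)$ extends to a holomorphic map $B(a,r)\to\B_d$. A bijection $F$ is \emph{a uniform biholomorphism} if $F$ and $F^{-1}$ are uniformly holomorphic.
\end{definition}
If $r$ were allowed to depend on $a$, this would be the usual definition of a biholomorphism. The condition is local and does not involve kernels or multipliers. Our main result is the following.

\begin{thrm}\label{t:iso}
Let $V,W$ be algebraic curves in $\B_d$. Then $\M_V\cong\M_W$ if and only if $V$ and $W$ are uniformly biholomorphic. The isomorphisms $\M_W\to\M_V$ are exactly the maps $\psi\mapsto\psi\circ F$, where $F\colon V\to W$ is a uniform biholomorphism.
\end{thrm}

Ofek, Pandey and Shalit \cite{OPS21} studied finite sets quantitatively, in the hope that this would help with infinite varieties. For algebraic curves, sets of bounded cardinality already decide the question.

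\begin{thrm}\label{t:finite}
There is $N=N(d,D)$ with the following property. A biholomorphism $F\colon V\to W$ between algebraic curves of degree at most $D$ induces an isomorphism $\M_W\to\M_V$ if and only if there is $C$ such that
\begin{equation}\label{e:Npoint}
C^{-1}\|\psi\|_{\M_{F(S)}}\le\|\psi\circ F\|_{\M_S}\le C\|\psi\|_{\M_{F(S)}}
\end{equation}
for all $S\subset V$ with at most $N$ points and all $\psi\colon F(S)\to\C$.
\end{thrm}
The norms in \eqref{e:Npoint} are computed from Pick matrices of size at most $N$. For two-point sets, \eqref{e:Npoint} is the bi-Lipschitz condition of \cite{DHS15}.

The restriction to dimension one in Theorem \ref{t:iso} cannot be removed.

\begin{thrm}\label{t:surf}
There are uniformly biholomorphic varieties $V,W\subset\B_4$, each a union of two quadric surfaces, such that $\M_V\not\cong\M_W$.
\end{thrm}

To illustrate the criterion, we apply it in the setting of \cite{Mir24}. Let $f,g\colon\D\to\B_d$ be proper injective rational immersions whose images are algebraic curves in $\B_d$. For $|\xi|=1$ put $A_f(\xi)=\langle f(\xi),\xi f'(\xi)\rangle$. This number is positive \cite[Corollary 3.2]{DHS15}.

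\begin{crl}\label{c:discs}
Suppose that at each self-crossing $f(\xi_1)=\dots=f(\xi_k)$ the vectors $f'(\xi_j)$ are linearly independent, and likewise for $g$. Then $g\circ f^{-1}$ induces an isomorphism of the multiplier algebras if and only if $f$ and $g$ have the same self-crossings and at each of them
\[
[A_f(\xi_1):\ldots:A_f(\xi_k)]=[A_g(\xi_1):\ldots:A_g(\xi_k)].
\]
\end{crl}
The necessity is Mironov's. The sufficiency shows, for instance, that the discs $f_{r,-r}$ of \cite{Mir24} all have the same algebra.

\subsection{The spaces \texorpdfstring{$\H_V$ and $\M_V$}{HV and MV}}\label{sub:spaces}
Theorem \ref{t:iso} rests on a description of $\H_V$ that is valid in every dimension. Put $\rho(z)=1-|z|^2$. For a holomorphic function $h$ on $V$ and a polynomial $p$ let
\[
\|h\|_{a,r}=\inf\Big\{\sup_{B(a,r)}|g| : g\in\mathcal O(B(a,r)),\ g=h\text{ on }V\cap B(a,r)\Big\},
\qquad |p|_a=\sup_{B(a,1)}|p|.
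\]
Let $Y=\{tz: z\in V,\ 0\le t\le1\}$. Fix $r>0$ and a maximal hyperbolically $r$-separated set $\Lambda\subset Y$ containing $0$.

\begin{thrm}\label{t:whitney}
Let $V$ be an algebraic variety of dimension $n\ge1$ and let $h$ be holomorphic on $V$. For a family $(p_a)_{a\in\Lambda}$ of polynomials of degree less than $n$, put
\[
b(a)=\|h-p_a\|_{a,3r}+\max_{a'\in\Lambda\cap B(a,3r)}|p_a-p_{a'}|_a.
\]
Then
\[
\|h\|_{\H_V}^2\asymp\|h\|_\Lambda^2:=\inf_{(p_a)}\Big\{|p_0|_0^2+\sum_{a\in\Lambda}\rho(a)b(a)^2\Big\},
\]
with constants depending only on $d$, $r$ and the degree of $V$. In particular, $h\in\H_V$ if and only if $\|h\|_\Lambda<\infty$.
\end{thrm}

For curves the auxiliary polynomials can be eliminated. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\Omega=dd^c\log(1/\rho)$. On a curve, $\Omega$ and $dS=dd^c|z|^2$ are multiples of the hyperbolic and the Euclidean area. For $a\in V$ define the local oscillation $[h]_r(a)=\|h-h(a)\|_{a,r}$. It is lower semicontinuous in $a$ by Montel's theorem.

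\begin{thrm}\label{t:curve}
Let $V$ be an algebraic curve, let $r>0$ and let $h$ be holomorphic on $V$. Then, with constants depending only on $d$, $r$ and the degree,
\begin{equation}\label{e:norm}
\|h\|_{\H_V}^2\asymp\int_V[h]_r^2\,\rho\,\Omega+\int_V|h|^2\,dS.
\end{equation}
If $h$ is bounded, the following are equivalent:
\begin{enumerate}[(i)]
\item $h\in\M_V$;
\item $\sup_{z\in\B_d}\int_V[h]_r^2\,(1-|\f_z|^2)\,\Omega<\infty$;
\item there is a bounded smooth function $u$ on the normalization of $V$ such that $dd^cu\ge[h]_r^2\,\Omega$.
\end{enumerate}
\end{thrm}

The proofs use the weighted integral formulas of Berndtsson and Andersson \cite{BA82}, in the formalism of \cite{And03}. Alexandre and Mazzilli \cite{AlM11, AlM18} combined such formulas with local extensions on Kor\'anyi balls to obtain $L^q$ and BMO extensions from singular hypersurfaces. Here we need arbitrary codimension and a norm that involves derivatives. Our estimates are uniform because all rescalings of $V$ lie in a compact Hilbert scheme. Limits of ideals with a fixed Hilbert polynomial also appear in recent work on essential normality \cite{DFT26}. Theorem \ref{t:finite} is modelled on the finiteness principle of Brudnyi, Shvartsman and Fefferman for smooth functions \cite{Fef05}.

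We do not treat non-algebraic curves, such as the general $C^2$ discs of \cite{Mir24}. In dimension two and higher we describe $\H_V$, but we do not obtain a geometric classification of the algebras.

\subsection{Organization of the paper}
Section \ref{s:spaces} contains the results of Subsection \ref{sub:spaces}. After some estimates in Subsection \ref{sub:est} and a representation formula in Subsection \ref{sub:rep}, we prove Theorems \ref{t:whitney} and \ref{t:curve}. Section \ref{s:iso} contains the proofs of Theorems \ref{t:iso}, \ref{t:finite}, \ref{t:surf} and Corollary \ref{c:discs}, in this order.

\section{The spaces \texorpdfstring{$\H_V$ and $\M_V$}{HV and MV}}\label{s:spaces}

In this section $V=X\cap\B_d$ has dimension $n\ge1$ and degree at most $D$. Implied constants, and the word ``bounded'' when applied to distances and degrees, refer to bounds depending only on $d$, $D$ and the fixed radii. Automorphisms of the ball are projective maps, so they preserve algebraic varieties together with their dimension and degree.

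\subsection{Basic estimates}\label{sub:est}
Put
\[
\sigma(z,w)=|1-\langle z,w\rangle|,\qquad \beta(\z,x)=\frac{\rho(\z)}{1-\langle x,\z\rangle},\qquad d\lambda=\rho^{-d-1}dv,
\]
where $dv$ is Lebesgue measure. We use the following facts from \cite[Sections 2.2, 5.1]{Rud80}. The function $\sqrt\sigma$ satisfies the triangle inequality, and
\begin{equation}\label{e:sigma}
2\sigma(z,w)\ge\rho(z)+\rho(w)+|z-w|^2,\qquad
\sigma(\f_a(z),\f_a(w))=\frac{\rho(a)\sigma(z,w)}{\sigma(a,z)\sigma(a,w)}.
\end{equation}
Both $\rho(z)=\sigma(z,z)$ and $\sigma(z,w)$ change by bounded factors when $z$ moves a bounded hyperbolic distance.

Let $P_a$ be the orthogonal projection onto $\C a$, and consider the affine map
\[
L_a(u)=a+\rho(a)P_au+\rho(a)^{1/2}(u-P_au).
\]
The formula for $\f_a$ gives
\begin{equation}\label{e:L}
\f_a(x)=-\beta(a,x)L_a^{-1}(x),\qquad \beta(a,x)=1-\langle\f_a(x),a\rangle.
\end{equation}
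Hence $L_a^{-1}B(a,r)$ lies between two Euclidean balls centred at $0$, whose radii depend only on $r$ and tend to zero with $r$. So, for polynomials of bounded degree, $|p|_a$ is comparable to the largest coefficient of $p\circ L_a$. Since $|L_a^{-1}(x)|\le\sigma(a,x)/\rho(a)$, we also have
\begin{equation}\label{e:mono}
|p|_{a'}\lesssim|p|_a\quad\text{whenever }\sigma(a,a')\lesssim\rho(a).
\end{equation}

We say that a set $\Gamma\subset\B_d$ \emph{has exponent} $\gamma$ if
\[
\#\{a\in\Gamma:\sigma(a,z)\le t,\ s\le\rho(a)<2s\}\lesssim(t/s)^\gamma,\qquad z\in\B_d,\ s,t>0.
\]
Summation over dyadic $s\lesssim t$ and $t\gtrsim\rho(z)$ then gives
\begin{equation}\label{e:sum}
\sum_{a\in\Gamma}\Big(\frac{\rho(a)}{\sigma(a,z)}\Big)^\alpha\Big(\frac{\rho(z)}{\sigma(a,z)}\Big)^\eta\lesssim1,\qquad\alpha>\gamma,\ \eta>0.
\end{equation}

\begin{lem}\label{l:cover}
\begin{enumerate}[(a)]
\item For $s\lesssim t$, the set $\{w\in X:|\rho(w)|\le s,\ |w-z|^2\le t\}$ is covered by $O((t/s)^{n-1/2})$ Euclidean balls of radius $\sqrt s$.
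\item The set $\Lambda$ has exponent $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) There are at most $D$ isolated points of $X$. Let $w$ be any other point of the set. By the maximum principle, the connected component of $X\cap\{w':|w'-w|^2\le2s\}$ through $w$ contains a point with $|w'-w|^2=2s$ and $\Re\langle w'-w,w\rangle\ge0$. At this point $\rho(w')\le-s$. Therefore $w$ is within $\sqrt{2s}$ of $X\cap\{\rho=-s\}$. The latter is a real algebraic set of bounded degree and of dimension at most $2n-1$. The part of such a set in a ball of radius $R$ is covered by $O((R/\e)^{2n-1})$ balls of radius $\e\le R$ \cite[Chapter 5]{YC04}. This proves (a).

(b) Consider the points $a\in\Lambda$ with $\sigma(a,z)\le t$ and $s\le\rho(a)<2s$. We may assume that there is such a point and that $t\le2$. Each $a$ lies on a segment $[0,v_a]$ with $v_a\in V$. Then $\rho(v_a)$ and $\sigma(a,v_a)$ are less than $2s$, and $\sigma(v_a,z)\lesssim t$. If $\sigma(v_a,v_{a'})\lesssim s$, then $\dist(a,a')$ is bounded. So it is enough to cover the points $v_a$ by $O((t/s)^n)$ sets of $\sigma$-diameter $O(s)$.

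Choose $c\in[0,z]$ with $\rho(c)=\min(1,2t)$. By \eqref{e:sigma}, on the set where $\sigma(\cdot,z)\lesssim t$ the map $\f_c$ multiplies $\sigma$ by a factor comparable to $1/t$. Replacing $V$ by $\f_c(V)$, we are left with covering $V\cap\{\rho\le s\}$, $s\lesssim1$, by $O(s^{-n})$ sets of $\sigma$-diameter $O(s)$.

By (a), this set splits into $O(s^{1/2-n})$ pieces of Euclidean diameter $O(\sqrt s)$. For $w_0,w,w'$ in one piece,
\[
\sigma(w,w')=|\Im\langle w,w_0\rangle-\Im\langle w',w_0\rangle|+O(s),\qquad \Im\langle w,w_0\rangle=O(\sqrt s).
\]
Hence each piece splits into $O(s^{-1/2})$ sets of $\sigma$-diameter $O(s)$.
\end{proof}

\emph{A molecular integral with amplitude $A$} is a function
\begin{equation}\label{e:mol}
\Phi(x)=\int_{\B_d}\beta(\z,x)^{d+1}Q_\z(\f_\z(x))\,d\lambda(\z),
\end{equation}
where $A\in L^1(dv)$ and the $Q_\z$ are polynomials of bounded degree whose coefficients are measurable in $\z$ and at most $A(\z)$ in modulus. Such a function is holomorphic in $\B_d$. Put
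\[
\|A\|^2=\int A^2\rho\,d\lambda,\qquad
K_t(x,\z)=\Big(\frac{\rho(\z)}{\sigma(x,\z)}\Big)^{d+1}\Big(\frac{\rho(x)}{\sigma(x,\z)}\Big)^{t},
\]
and $K_tA(x)=\int K_t(x,\z)A(\z)\,d\lambda(\z)$.

\begin{lem}\label{l:mol}
\begin{enumerate}[(a)]
\item For every $A\ge0$ we have $\sum_{a\in\Lambda}\rho(a)\,(K_{n/2}A(a))^2\lesssim\|A\|^2$.
\item If $\Phi$ has amplitude $A$, then $\|\Phi|_V\|_\Lambda^2\lesssim\sum_{a\in\Lambda}\rho(a)\,(K_{n/2}A(a))^2$.
\item If $\Phi$ has amplitude $A$, then $\|\Phi\|_{H^2_d}\lesssim\|A\|$. Conversely, every $f\in H^2_d$ is a molecular integral with $\|A\|\lesssim\|f\|_{H^2_d}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \cite[Proposition 1.4.10]{Rud80}, $K_{1/2}1\lesssim1$. The Cauchy--Schwarz inequality gives $(K_{n/2}A)^2\lesssim K_{n-1/2}(A^2)$. By Lemma \ref{l:cover} and \eqref{e:sum},
\[
\sum_{a\in\Lambda}\rho(a)K_{n-1/2}(a,\z)=\rho(\z)\sum_{a\in\Lambda}\Big(\frac{\rho(a)}{\sigma(a,\z)}\Big)^{n+1/2}\Big(\frac{\rho(\z)}{\sigma(a,\z)}\Big)^{d}\lesssim\rho(\z),
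\]
and (a) follows. The same computation, with the sum replaced by an integral and \eqref{e:sum} by \cite[Proposition 1.4.10]{Rud80}, gives $\|K_{d/2}A\|\lesssim\|A\|$.

(b) Let $\Phi_\z$ be the integrand in \eqref{e:mol}. Fix $a\in\B_d$, and put $s=\sigma(a,\z)$ and
\[
\Pi=\{v\in\C^d:|v|\le\sqrt s/5,\ |\langle v,a\rangle|\le s/5\}.
\]
For $v\in\Pi$, \eqref{e:sigma} gives $|\langle v,\z\rangle|\le s/2$. When $a$ is replaced by $a+v$, the numerator of $\f_\z$ changes by a vector of length $(|\langle v,\z\rangle|^2+\rho(\z)|v|^2)^{1/2}\lesssim s$. Thus $\Phi_\z$ is holomorphic near $a+\Pi$, and
\begin{equation}\label{e:box}
|\Phi_\z|\lesssim A(\z)(\rho(\z)/s)^{d+1}\quad\text{on }a+\Pi.
\end{equation}
For fixed $R$, the same bound holds on $B(a,R)$, and $B(a,R)\subset a+C(\rho(a)/s)^{1/2}\Pi$. Let $T_a$ denote the Taylor polynomial of degree $n-1$ at $a$. Cauchy's estimates for $\Phi_\z$, followed by integration in $\z$, yield
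\[
\sup_{B(a,R)}|\Phi-T_a\Phi|\lesssim K_{n/2}A(a),\qquad |T_0\Phi|_0\lesssim K_{n/2}A(0).
\]
The values of $K_{n/2}A$ at points a bounded distance apart are comparable. So the choice $p_a=T_a\Phi$ proves (b).

(c) Let $\mathcal R$ be the radial derivative. It is standard that $\|f\|_{H^2_d}\asymp|f(0)|+\|\,|\rho^d\mathcal R^df|\,\|$; see \cite{ARS08}. By \eqref{e:box} and Cauchy's estimates, $\rho^d|\mathcal R^d\Phi|\lesssim K_dA\lesssim K_{d/2}A$. This gives the first assertion.

Let $f=\sum f_k$ be the homogeneous expansion of $f\in H^2_d$. Integration in polar coordinates gives
\[
\int\beta(\z,x)^{d+1}\rho(\z)^df_k(\z)\,d\lambda(\z)=c_kf_k(x),\qquad c_k\asymp(k+1)^{-d},
\]
and $\int|f_k|^2\rho^d\,dv\asymp(k+1)^{-2d}\|f_k\|^2_{H^2_d}$. So we may take $Q_\z$ to be the constant $\rho(\z)^d\sum f_k(\z)/c_k$.
\end{proof}

\subsection{A representation formula}\label{sub:rep}
Let $\PP_k$ be the space of polynomials of degree at most $k$ in $x\in\C^d$. Given $m\ge d$ and an open set $U\subset\C^d$, let $\mathcal C_q(U)$ be the space of holomorphic $(q,0)$-forms $u(\z;x)$ in $\z\in U$ with coefficients in $\PP_{m-q}$. Contraction with the vector field $2\pi i\sum(\z_j-x_j)\partial/\partial\z_j$ defines maps $\delta\colon\mathcal C_{q+1}\to\mathcal C_q$ with $\delta^2=0$.

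We write $u\equiv v$ if $u$ and $v$ agree for all $\z\in U$ and $x\in X$. For $q\ge1$ we call $u\in\mathcal C_q(U)$ \emph{a cycle} if $\delta u\equiv0$. For $q=0$ we call $u$ a cycle if $u(\z;\z)=0$ for $\z\in X\cap U$. The norm of $u$ is the supremum over $U$ of the moduli of all its coefficients.

\begin{lem}\label{l:div}
There is $m=m(d,D)$ such that for every $r>0$ there are $r'\in(0,r)$ and $C$, depending only on $d,D,r$, with the following property. If $X$ has degree at most $D$ and $u\in\mathcal C_q(r\B_d)$ is a bounded cycle, then $u\equiv\delta v$ on $r'\B_d$ for some $v\in\mathcal C_{q+1}(r'\B_d)$ with $\|v\|\le C\|u\|$.
\end{lem}
\begin{proof}
We use the following facts from \cite{Gro61}. Reduced subschemes of $\mathbb P^d$ of degree at most $D$ have finitely many Hilbert polynomials. All closed subschemes $Z$ with these Hilbert polynomials are parametrized by a projective scheme $\mathscr H$, which is compact in the classical topology. There is $m\ge d$ such that, for $Z\in\mathscr H$ and $k\ge m-d$, the higher cohomology of $\mathcal O_Z(k)$ vanishes and the map $\PP_k\to R_k(Z):=H^0(\mathcal O_Z(k))$ is onto. The spaces $R_k(Z)$ form a vector bundle on $\mathscr H$. When $Z$ is the projective closure of $X$, we have $R_k(Z)=\PP_k|_X$.

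The first step is Beilinson's resolution \cite{Bei78} in an affine chart. On $\C^d\times Z$ consider the Koszul complex of the sections $x_0\z_j-x_j$, $1\le j\le d$, twisted by $\mathcal O_Z(m)$. Where $x_0\ne0$, these sections form a regular sequence defining the diagonal. Where $x_0=0$, they have no common zero. So the complex resolves the structure sheaf of the diagonal. Its terms have no higher cohomology, and taking global sections preserves exactness. After passing to analytic sheaves, we see that
\begin{equation}\label{e:res}
\Big(\textstyle\bigwedge^q(\C^d)^*\otimes R_{m-q}(Z)\otimes\mathcal O_{\C^d},\ \delta\Big)_{0\le q\le d}
\end{equation}
is a free resolution of $\mathcal O_{Z\cap\C^d}$, with augmentation $u\mapsto u(\z;\z)$.

Fix $Z_0\in\mathscr H$. For a compact convex polycylinder $K$, let $E_q$ be the Banach space of sections of the $q$-th term of \eqref{e:res} that are continuous on $K$ and holomorphic inside. Douady's theorem on privileged neighbourhoods \cite[\S7]{Dou66} provides such a neighbourhood $K\subset r\B_d$ of $0$ for which $0\to E_d\to\dots\to E_0$ is exact and all images are closed and complemented. Let $G$ be a complement of $\delta E_1$ in $E_0$. The complex
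\begin{equation}\label{e:ban}
0\to E_d\to\dots\to E_2\to E_1\oplus G\to E_0\to0
\end{equation}
has a bounded contracting homotopy $s$.

Trivialize the bundles $R_k$ near $Z_0$. For $Z$ close to $Z_0$ we get a differential $\delta_Z$ on the spaces \eqref{e:ban}, equal to the inclusion on $G$ and close in norm to $\delta_{Z_0}$. The operator $T=\delta_Zs+s\delta_Z$ is close to the identity and commutes with $\delta_Z$. Hence $u=\delta_ZsT^{-1}u$ whenever $\delta_Zu=0$. So \eqref{e:ban} remains exact, with uniform bounds.

Let $Z$ be the closure of $X$, and suppose that it lies in this neighbourhood of $Z_0$. For $q\ge1$ we have found $v$. For $q=0$ we get $u=\delta v+g$ with $g\in G$ and $v$ controlled. By Cartan's Theorem B, also $u=\delta v'$ for some $v'\in E_1$. Then $(v-v',g)$ comes from $E_2$, so $g=0$. Finally, lift the coefficients of $v$ from $R_k(Z)$ to $\PP_k$ orthogonally. Finitely many such neighbourhoods cover $\mathscr H$, which gives $r'$ and $C$.
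\end{proof}

The operator $\delta$ commutes with an affine change of variables made simultaneously in $\z$ and $x$. Applied to $L_a^{-1}X$, Lemma \ref{l:div} therefore holds for the balls $B(a,r)$ and $B(a,r')$, uniformly in $a$, if norms are computed in the coordinates $L_a^{-1}$. The norms attached to two centres a bounded distance apart are equivalent.

\begin{prop}\label{p:rep}
Let $h$ be a function on $V$. Suppose that for every $a\in\B_d$ we are given $p_a\in\PP_d$, $h_a\in\mathcal O(B(a,r))$ and a number $b(a)$ such that
\[
h=p_a+h_a\text{ on }V\cap B(a,r),\qquad |h_a|\le b(a),\qquad |p_a-p_{a'}|_a\le b(a)\text{ for }a'\in B(a,r).
\]
Suppose also that $\sup\rho b^2<\infty$. Then $h=p_0+\Phi$ on $V$, where $\Phi$ is a molecular integral with amplitude $A(\z)\lesssim\sup_{B(\z,r)}b$.
\end{prop}
\begin{proof}
Subtracting $p_0$ from $h$ and from all $p_a$, we assume that $p_0=0$. Telescoping along $[0,a]$ and using \eqref{e:mono}, we get $|p_a|_a=O(\rho(a)^{-1/2})$.

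\emph{Step 1: gluing.} Put $r_0=r$, and let $r_{q+1}<r_q/2$ be the radius that Lemma \ref{l:div} assigns to $r_q/2$. Let $\e=r_d/10$, and take a maximal $\e$-separated set $\{a_j\}\subset\B_d$ with $a_0=0$. Choose a smooth partition of unity $\chi_j$ subordinate to the balls $B(a_j,2\e)$, with bounded hyperbolic gradients and with $\chi_0=1$ on $B(0,\e/4)$.

Put $u_j(\z;x)=p_{a_j}(x)+h_{a_j}(\z)$. We consider only tuples of indices for which the supports of the $\chi_j$ have a common point. By induction on $q\le d$, Lemma \ref{l:div} gives $u_{j_0\dots j_q}\in\mathcal C_q(B(a_{j_0},r_q))$ with
\[
\delta u_{j_0\dots j_q}\equiv\sum_{i=0}^q(-1)^iu_{j_0\dots\widehat{j_i}\dots j_q},\qquad \|u_{j_0\dots j_q}\|\lesssim\max_ib(a_{j_i}),\qquad q\ge1.
\]
Indeed, for $q=1$ the right-hand side is a cycle because $u_j(\z;\z)=h(\z)$ on $V$. For $q>1$ it is a cycle by the previous step. Define
\[
\omega_q=(-1)^{q(q+1)/2}\sum_{j_0,\dots,j_q}\chi_{j_0}\,\bar\partial\chi_{j_1}\wedge\dots\wedge\bar\partial\chi_{j_q}\wedge u_{j_0\dots j_q},\qquad\omega=\sum_{q=0}^d\omega_q.
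\]
Fix $x\in V$. Since $\sum\chi_j=1$ and $\sum\bar\partial\chi_j=0$, we have $\delta\omega_{q+1}=\bar\partial\omega_q$. That is, $\nabla\omega=0$, where $\nabla=\delta-\bar\partial$. Also $\omega_0(x;x)=h(x)$.

\emph{Step 2: the integral formula.} Let $\gamma=\sum\gamma_q$ be a smooth form on $\B_d$, with $\gamma_q$ of bidegree $(q,q)$. If $\nabla\gamma=0$ and the coefficients of $\gamma$ tend to zero at the sphere, then $\gamma_0(x)=\int\gamma_d$. This is Stokes' theorem for the product of $\gamma$ with the Bochner--Martinelli form; see \cite[Section 3]{And03}. We apply it to $\gamma=\omega\wedge g$, where
\[
g=\Big(1+\nabla\frac{\partial|\z|^2}{2\pi i\rho}\Big)^{-M}=(\beta^{-1}-\Omega)^{-M}=\sum_{q=0}^d\binom{M+q-1}{q}\beta^{M+q}\Omega^q,
\]
$\beta=\beta(\z,x)$ and $M=m+3d+2$. We have $\nabla g=0$ and $\beta(x,x)=1$. For fixed $x$, the coefficients of $\omega$ are $O(\rho^{-m-2d-1/2})$ and those of $g$ are $O(\rho^{M-d})$. Hence, with positive constants $c_q$,
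\begin{equation}\label{e:formula}
h(x)=\sum_{q=0}^dc_q\int\beta^{M+d-q}\,\omega_q\wedge\Omega^{d-q},\qquad x\in V.
\end{equation}

If $P\in\PP_m$ and $k\ge m$, then \eqref{e:L} shows that $\beta(\z,x)^kP(x)$ is a polynomial in $\f_\z(x)$ with coefficients $O(|P|_\z)$. In the coordinates $L_\z^{-1}$, the forms $\bar\partial\chi_j$ and $\Omega$ are bounded at $\z$, and $d\lambda$ has density comparable to one there. So the terms with $q\ge1$ in \eqref{e:formula} are molecular integrals with the required amplitude. The same is true of the contribution of $\sum\chi_jh_{a_j}$ to the term $q=0$.

\emph{Step 3: the polynomial part.} What remains is a constant multiple of
\[
I(x)=\int P(\z;x)\,\frac{\rho(\z)^{M-1}\,dv(\z)}{(1-\langle x,\z\rangle)^{M+d}},\qquad P(\z;x)=\sum_j\chi_j(\z)p_{a_j}(x).
\]
Put $G(t)=\int_t^1s^{d-1}(1-s)^{M-1}ds\le(1-t)^M$. For $\z\ne0$,
\[
\sum_k\frac{\partial}{\partial\z_k}\big(\z_k|\z|^{-2d}G(|\z|^2)\big)=-\rho(\z)^{M-1}.
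\]
The function $P$ vanishes for $\z\in B(0,\e/4)$, and the denominator in $I$ is antiholomorphic in $\z$. Integration by parts, with $\mathcal R=\sum\z_k\partial/\partial\z_k$, gives
\[
I(x)=\int\beta^{M+d}\,(\rho\mathcal RP)(\z;x)\,\frac{G(|\z|^2)}{|\z|^{2d}\rho(\z)^M}\,d\lambda(\z).
\]
If $\chi_k(\z)\ne0$, then $\rho\mathcal RP=\sum_j(\rho\mathcal R\chi_j)(p_{a_j}-p_{a_k})$ at $\z$. The vector field $\rho\mathcal R$ has bounded hyperbolic length. Hence $|\rho\mathcal RP|_\z\lesssim\sup_{B(\z,r)}b$, and $I$ is a molecular integral with the required amplitude.
\end{proof}

\subsection{Proof of Theorem \ref{t:whitney}}
Lemma \ref{l:mol} gives $\|h\|_\Lambda\lesssim\|h\|_{\H_V}$. For the converse we spread the data from $\Lambda$ over the whole ball and apply Proposition \ref{p:rep}. The part of the integral near $Y$ will belong to $H^2_d$, and the rest will be small on $V$.

\begin{proof}
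First note that two points $a,a'\in\Lambda$ at bounded distance are joined by a chain in $\Lambda$ with a bounded number of steps, each shorter than $3r$. Indeed, $[0,a]$ and $[0,a']$ are geodesics contained in $Y$. By negative curvature they come within distance less than $r$ of each other at a bounded distance from $a$ and $a'$. This gives a chain in $Y$ with steps shorter than $r$, and we replace its points by nearest points of $\Lambda$. Such chains also show that point evaluations on $V$ are continuous for $\|\cdot\|_\Lambda$.

Let $0<\|h\|_\Lambda<\infty$, and choose $(p_a)$ attaining the infimum up to a factor $2$. For $\z\in\B_d$ put $t(\z)=\inf_{y\in Y}\sigma(y,\z)\in[\rho(\z)/2,1]$. There is a Borel map $\pi\colon\B_d\to\Lambda$ with
\begin{equation}\label{e:pi}
\rho(\pi\z)\asymp\sigma(\pi\z,\z)\asymp t(\z).
\end{equation}
If $\dist(\z,Y)<r$, let $\pi\z$ be a nearest point of $\Lambda$. Otherwise take $y\in Y$ with $\sigma(y,\z)\le2t(\z)$, so that $\rho(y)\le4t(\z)$. Take $y'\in[0,y]$ with $\rho(y')=\min(1,4t(\z))$. Any point of $\Lambda\cap B(y',r)$ satisfies \eqref{e:pi}, and we let $\pi\z$ be the first point of $\Lambda$, in a fixed enumeration, that does so with these constants.

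By \eqref{e:pi} and the triangle inequality for $\sqrt\sigma$, the map $\pi$ sends points at bounded distance to points at bounded distance, and
\begin{equation}\label{e:far}
\sigma(x,\pi\z)\lesssim\sigma(x,\z),\qquad x\in Y.
\end{equation}

Put $p_\z=p_{\pi\z}$. If $B(\z,r)$ meets $V$, then $B(\z,r)\subset B(\pi\z,3r)$, and we let $h_\z$ be an extension of $h-p_{\pi\z}$ bounded by $b(\pi\z)$. Otherwise put $h_\z=0$. Let $\tilde b(a)$ be the maximum of $b$ over $\Lambda\cap B(a,R)$, where $R$ is a sufficiently large constant. Then $\sum\rho(a)\tilde b(a)^2\lesssim\|h\|_\Lambda^2$. The chain property and \eqref{e:mono} show that Proposition \ref{p:rep} applies. It gives $h=p_0+\Phi$ on $V$, with amplitude $A(\z)=C\tilde b(\pi\z)$.

For small $\e>0$ write $\Phi=\Phi'+\Phi''$ and $A=A'+A''$, where the first terms correspond to the set $\{\rho(\z)\ge\e\rho(\pi\z)\}$ and the second to its complement. On the first set $\dist(\z,\pi\z)\le C_\e$. So Lemma \ref{l:mol}(c) gives
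\[
\|p_0+\Phi'\|_{H^2_d}\le C_\e\|h\|_\Lambda.
\]
The set of $\z$ with $\sigma(a,\z)\lesssim\rho(a)$ and $\rho(\z)<\e\rho(a)$ has volume $O(\e\rho(a)^{d+1})$. Together with \eqref{e:far}, this gives for $x\in\Lambda$
\[
K_{n/2}A''(x)\lesssim\e\sum_{a\in\Lambda}K_{n/2}(x,a)\tilde b(a)\lesssim\e\,K_{n/2}\Big(\sum_{a\in\Lambda}\tilde b(a)1_{B(a,r)}\Big)(x).
\]
By Lemma \ref{l:mol}(a) and (b), $\|\Phi''|_V\|_\Lambda\le C\e\|h\|_\Lambda$, where $C$ does not depend on $\e$.

Fix $\e$ with $C\e\le1/2$. We have found $f\in H^2_d$ with $\|f\|_{H^2_d}\lesssim\|h\|_\Lambda$ and $\|h-f|_V\|_\Lambda\le\frac12\|h\|_\Lambda$. Iteration produces a series that converges in $H^2_d$. Its sum has norm $O(\|h\|_\Lambda)$ and equals $h$ on $V$.
\end{proof}

\subsection{Proof of Theorem \ref{t:curve}}
Now let $V$ be a curve. The area of $X$ in a Euclidean ball of radius $R$ is $O(R^2)$, and it is comparable to $R^2$ if the centre lies on $X$ \cite{Chi89}. Moving $a$ to the origin, we get
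\begin{equation}\label{e:unit}
\int_{V\cap B(a,r)}\Omega\asymp1,\qquad a\in V.
\end{equation}
Lemma \ref{l:cover}(a) gives
\begin{equation}\label{e:area}
\operatorname{area}\{w\in X:|\rho(w)|\le s,\ |w-z|^2\le t\}\lesssim\sqrt{st},\qquad s\lesssim t.
\end{equation}
The next lemma takes the place of any analysis of the individual singularities.

\begin{lem}\label{l:thin}
\begin{enumerate}[(a)]
\item $\int_V|f|^2dS\lesssim\|f\|^2_{H^2_d}$ for all $f\in H^2_d$.
\item The set $\Lambda'=\{a\in\Lambda:\dist(a,V)\ge r\}\cup\{0\}$ has exponent $1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By duality it is enough to show that the kernel $1/\sigma$ defines a bounded operator on $L^2(V,dS)$. This follows from Schur's test, because \eqref{e:area} and summation over dyadic $s,t$ give
\[
\int_V\frac{\rho(w)^{-1/4}}{\sigma(z,w)}\,dS(w)\lesssim\sum_{t\gtrsim\rho(z)}\ \sum_{s\lesssim t}t^{-1}s^{-1/4}\sqrt{st}\lesssim\rho(z)^{-1/4}.
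\]

(b) We claim that $X\cap L_a(3\B_d)$ has area $\gtrsim\rho(a)$ for $a\in\Lambda'\setminus\{0\}$. After a rotation, $a=|a|e_1$. Since $a\in Y$, the curve $X_a=L_a^{-1}X$ meets the segment $[0,e_1]$. Since $\dist(a,V)\ge r$, it misses a fixed neighbourhood of $0$. The area in question is at least a constant times
\[
\rho(a)\int_{X_a\cap3\B_d}dd^c(|u_2|^2+\dots+|u_d|^2).
\]
Suppose that this integral tends to zero along a sequence of curves of degree at most $D$ with these two properties. By Bishop's compactness theorem \cite{Chi89}, a subsequence converges in $3\B_d$, as currents and as sets, to a curve. The functions $u_2,\dots,u_d$ are constant on each irreducible component of the limit. One component meets $[0,e_1]$. It is therefore the disc $\C e_1\cap3\B_d$, which contains $0$. This contradiction proves the claim.

For $a\in\Lambda'$ with $\sigma(a,z)\le t$ and $\rho(a)\asymp s$, the ellipsoids $L_a(3\B_d)$ have bounded overlap. They lie in a set of the form $\{|\rho(w)|\lesssim s,\ |w-z|^2\lesssim t\}$. By \eqref{e:area} their number is $O(\sqrt{st}/s)$.
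\end{proof}

We also need a version of Uchiyama's lemma.

\begin{lem}\label{l:uch}
If $u$ is a bounded smooth subharmonic function on the normalization of $V$ and $h$ is holomorphic on $V$, then
\[
\int_V|h|^2\rho\,dd^cu\lesssim\|u\|_\infty\Big(\int_V[h]_r^2\,\rho\,\Omega+\int_V|h|^2\,dS\Big).
\]
\end{lem}
\begin{proof}
We may assume that $0\le u\le1$. Let $s>0$ be a regular value of $\rho$ on the normalization, and put $U=\{\rho>s\}$. For a smooth function $w$, Green's formula reads
\[
\int_U(\rho-s)\,dd^cw+\int_Uw\,dS=\int_{\partial U}w\,d^c|z|^2,
\]
and the measure on the right is positive. Apply it to $w=e^u|h|^2$, which satisfies $dd^cw\ge|h|^2dd^cu$ and $w\le e|h|^2$. Then apply it to $w=|h|^2$. We obtain
\[
\int_U(\rho-s)|h|^2dd^cu\le e\Big(\int_U(\rho-s)\,dd^c|h|^2+\int_U|h|^2dS\Big).
\]
By Cauchy's estimates, $dd^c|h|^2\lesssim[h]_r^2\,\Omega$. It remains to let $s\to0$.
\end{proof}

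\begin{proof}[Proof of Theorem \ref{t:curve}]
Denote the right-hand side of \eqref{e:norm} by $\|h\|_*^2$. Here the $p_a$ of Theorem \ref{t:whitney} are constants, so $[h]_r(v)\le2b(a)$ for $v\in V\cap B(a,r)$. Thus Theorem \ref{t:whitney}, \eqref{e:unit} and Lemma \ref{l:thin}(a) give $\|h\|_*\lesssim\|h\|_{\H_V}$.

For the converse, construct $\Lambda$ and $\Lambda'$ with the radius $r_1=r/10$. Put $p_a=0$ for $a\in\Lambda'$. For the other $a\in\Lambda$, let $p_a$ be the value of $h$ at some point of $V\cap B(a,r_1)$. If $B(a,4r_1)$ misses $V$, then $b(a)=0$. Otherwise $V\cap B(a,5r_1)$ has $\Omega$-measure comparable to one, and for each of its points $v$
\[
b(a)\lesssim[h]_r(v)+|h(v)|.
\]
The second term is needed only if $B(a,3r_1)$ meets $\Lambda'$. Theorem \ref{t:whitney} now gives
\[
\|h\|_{\H_V}^2\lesssim\int_V[h]_r^2\,\rho\,\Omega+\sum_{a\in\Lambda'}\int_{V\cap B(a,r)}|h|^2\rho\,\Omega.
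\]
Consider the smooth plurisubharmonic function
\[
u(z)=\sum_{a\in\Lambda'}(|\f_a(z)|^2-1)=-\sum_{a\in\Lambda'}\frac{\rho(a)\rho(z)}{\sigma(a,z)^2}.
\]
It is bounded by Lemma \ref{l:thin}(b) and \eqref{e:sum}. Moreover, $dd^c|\f_a|^2\gtrsim\Omega$ on $B(a,r)$. So the last sum is at most a constant times $\int_V|h|^2\rho\,dd^cu$, and Lemma \ref{l:uch} completes the proof of \eqref{e:norm}.

We turn to multipliers. Condition (i) does not involve $r$, so we may change the radius from one implication to the next. We use the evident inequality
\begin{equation}\label{e:shift}
[h]_{r/2}(z)\le2[h]_r(a),\qquad z,a\in V,\ \dist(z,a)<r/2.
\end{equation}

(i)$\Rightarrow$(ii). The function $h\circ\f_z$ is a multiplier on $\f_z(V)$ with the same norm as $h$. Its norm in $\H_{\f_z(V)}$ is therefore at most $\|h\|_{\M_V}$. Apply \eqref{e:norm} on $\f_z(V)$, where the constants do not depend on $z$.

(ii)$\Rightarrow$(iii). The function
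\[
u(z)=\int_V[h]_r(a)^2\,(|\f_a(z)|^2-1)\,\Omega(a)
\]
is smooth, bounded and plurisubharmonic in $\B_d$. Keep only the part of the integral for $dd^cu(z)$ that lies over $B(z,r/2)$. Then \eqref{e:unit} and \eqref{e:shift} give $dd^cu\gtrsim[h]_{r/2}^2\,\Omega$ on $V$.

(iii)$\Rightarrow$(i). Lemma \ref{l:uch}, applied to the constant $1$ on $\f_z(V)$, shows that (ii) holds. By \eqref{e:unit} and \eqref{e:shift}, $H=\sup_{a\in V}\|h\|_{a,r/2}$ is finite. For $g\in\H_V$ we have
\[
[hg]_{r/2}\le H[g]_{r/2}+|g|\,[h]_{r/2}.
\]
Hence $hg\in\H_V$, by \eqref{e:norm} and Lemma \ref{l:uch}.
\end{proof}

\section{Algebraic curves and examples}\label{s:iso}
From now on, except in Lemma \ref{l:fin}, constants may also depend on the given maps.

\subsection{Proof of Theorem \ref{t:iso}}
\begin{again}{t:iso}
For algebraic curves $V,W$, the isomorphisms $\M_W\to\M_V$ are exactly the compositions with uniform biholomorphisms $V\to W$.
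\end{again}
\begin{proof}
Let $F$ be a uniform biholomorphism with radius $r$. By the Schwarz lemma, the extension of $F$ to $B(a,r)$ maps $B(a,r/2)$ into $B(F(a),R)$, where $R$ depends only on $r$. Hence
\[
[\psi\circ F]_{r/2}(a)\le[\psi]_R(F(a)),\qquad a\in V,
\]
for every holomorphic $\psi$ on $W$. The Schwarz lemma for $F$ and $F^{-1}$ also gives $F^*\Omega\asymp\Omega$ on the regular part of $V$. Finally, $F$ lifts to a biholomorphism of the normalizations.

Let $\psi\in\M_W$. Theorem \ref{t:curve} gives a bounded $u$ with $dd^cu\ge[\psi]_R^2\,\Omega$. Then
\[
dd^c(u\circ F)\ge([\psi]_R\circ F)^2F^*\Omega\gtrsim[\psi\circ F]_{r/2}^2\,\Omega,
\]
and $\psi\circ F\in\M_V$ by the same theorem. The argument applies to $F^{-1}$ as well, so $F$ induces an isomorphism.

Conversely, let $\Theta\colon\M_W\to\M_V$ be an isomorphism. It is continuous, since the algebras are commutative and semisimple. Put $F=(\Theta z_1,\dots,\Theta z_d)$. For $|\xi|=1$ the multiplier $\langle z,\xi\rangle$ has norm at most one. Characters are contractive, so $F(V)\subset\overline{\B}_d$.

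Fix $\xi$ on the sphere and put $\psi=(1+\langle z,\xi\rangle)/2$. The sequence $\Theta(\psi^k)$ is bounded in $\M_V$ and converges pointwise to the indicator $\chi$ of $F^{-1}(\xi)$. Thus $\chi\in\M_V$ and $\chi\,\Theta(1-\psi)=0$. Since $1-\psi$ has no zeros on $W$, we get $\Theta^{-1}\chi=0$. Therefore $F(V)\subset\B_d$.

A character of $\M_W$ that sends $(z_1,\dots,z_d)$ to a point of the open ball is the evaluation at a point of $W$ \cite[Proposition 3.2]{DRS15}. So $F(V)\subset W$ and $\Theta\psi=\psi\circ F$ for all $\psi\in\M_W$. The same reasoning for $\Theta^{-1}$ shows that $F$ is a bijection.

For $a\in V$, the coordinates of $\f_{F(a)}$ are multipliers of norm at most one. Hence $\f_{F(a)}\circ F$ extends to a holomorphic map $G\colon\B_d\to\C^d$ with $G(a)=0$ and $|G|\le\sqrt d\,\|\Theta\|$. By the Schwarz lemma, $G(B(a,r))\subset\B_d$ for some $r$ independent of $a$. Then $\f_{F(a)}\circ G$ is the required extension of $F$. The inverse is treated in the same way.
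\end{proof}

\subsection{Proof of Theorem \ref{t:finite}}
We prove a local finiteness principle, in every dimension.

\begin{lem}\label{l:fin}
There are $N$, $r$, $C$, depending only on $d$ and $D$, with the following property. Let $h$ be holomorphic on an algebraic variety $V\subset\B_d$ of degree at most $D$. Suppose that on each subset of $V$ with at most $N$ points, $h$ agrees with a function from the closed unit ball of $H^\infty(\B_d)$. Then $\|h\|_{0,r}\le C$.
\end{lem}
\begin{proof}
We use induction on $n=\dim V$, for all $D$ simultaneously, and always take $N\ge D$. The cases $n=0$ and $n=d$ are trivial. Let $0<n<d$, and write $z=(y,w)\in\C^n\times\C^{d-n}$.

\emph{Step 1: coordinates.} We may assume that $|w|\lesssim1+|y|$ on $X$. Indeed, let $Z\in\mathscr H$ have dimension $n$. Choose a projective subspace of dimension $d-n-1$ that misses $Z\cup\{0\}$, and a hyperplane through it that misses $0$. A projective map $T$ fixing $0$ sends the hyperplane to infinity and the subspace to the part at infinity of $\{y=0\}$. After composing with a dilation, $T^{-1}(\B_d)\subset\B_d$, so the hypothesis passes to $h\circ T^{-1}$. The same $T$ gives the inequality, with one constant, for all $Z'$ near $Z$. By compactness of $\mathscr H$, finitely many maps $T$ suffice.

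\emph{Step 2: a denominator.} Let $X_1$ be the union of the $n$-dimensional components of $X$, and $X_2$ the union of the others. The projection $X_1\to\C^n$ is a branched covering. Its generic fibre consists of $k\le D$ points $(y,w^1),\dots,(y,w^k)$.

Consider $k$-tuples $\mu=(\mu_j)$ of monomials in $w$ of degree less than $k$ in each variable, and put $\Delta_\mu(y)=\det(\mu_j(w^i))$. The square $\Delta_\mu^2$ is a polynomial in $y$ of bounded degree. Not all of these polynomials vanish, since the monomials in question interpolate arbitrary data at $k$ points. Fix $\mu$ for which $\kappa=\max_{|y|\le1}|\Delta_\mu|$ is largest.

Choose a polynomial $v(y)$ of bounded degree that vanishes on $X_2$ and has $\max_{|y|\le1}|v|=1$. Put $u=v\Delta_\mu^2/\kappa^2$. Since the degrees are bounded, $\max_{|y|\le1}|u|\asymp1$.

\emph{Step 3: the induction hypothesis.} For all but finitely many $c\ne0$, the fibre $X\cap\{u=c\}$ is reduced as a scheme and has dimension less than $n$. Take a small such $c$. The set $(X\cap\{u=c\})\cup X_2$ has bounded degree. By induction, there are $r_0\in(0,1)$ with $r_0\asymp1$ and $f_c\in\mathcal O(r_0\B_d)$ with $|f_c|\lesssim1$ such that $f_c=h$ on this set. Both $r_0$ and the bound are independent of $c$. Thus
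\[
h-f_c=(u-c)g_c\quad\text{on }X\cap r_0\B_d,
\]
where $g_c$ is holomorphic on $X\cap r_0\B_d$ and vanishes on $X_2$.

\emph{Step 4: interpolation on the fibres.} Let $q_l(y,t)=\prod_i(t-w^i_l)$. Its coefficients are polynomials in $y$, bounded for $|y|\le1$. Choose $s_l\in[r_0/4d,r_0/2d]$ so that $|q_l(0,t)|\gtrsim1$ for $|t|=s_l$. This bound persists for $y$ in a ball $U'$ about $0$, of radius comparable to one and at most $r_0/2$. Put $U''=\{|w_l|<s_l\text{ for all }l\}$ and $U=U'\times U''$. Then $X_1\cap U$ is proper over $U'$.

Given $g$ holomorphic on $X_1\cap U$, extend it by zero to the other sheets over $U'$. Let $Eg(y,\cdot)$ be $u(y)$ times the linear combination of the $\mu_j$ that interpolates $g$ on the fibre over $y$. By Cramer's rule, the coefficient of $\mu_j$ in $Eg$ is $v\kappa^{-2}\Delta_\mu\Delta_j$. Here $\Delta_j$ is $\Delta_\mu$ with its $j$-th column replaced by the values of $g$. These coefficients are symmetric in the sheets and locally bounded, hence holomorphic in $U'$. We have $Eg=ug$ on $X_1\cap U$ and $Eg=0$ on $X_2\cap U$. Also, $E$ commutes with multiplication by holomorphic functions of $y$.

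We claim that $|E(h-f_c)|\lesssim1$ on $U$. Fix a generic $y\in U'$. On the part of the fibre in $U$, the function $h-f_c$ agrees with some $f\in\mathcal O(r_0\B_d)$ with $|f|\lesssim1$. The polynomial
\[
w\mapsto\frac1{(2\pi i)^{d-n}}\int_{\{|t_l|=s_l\}}f(y,t)\prod_l\frac{q_l(y,t_l)-q_l(y,w_l)}{q_l(y,t_l)(t_l-w_l)}\,dt
\]
has degree less than $k$ in each variable and bounded coefficients. By Cauchy's formula, it equals $f$ at the points of the fibre inside $U$ and zero at the others. Expanding $\Delta_j$ in its $j$-th column and using the maximality of $\kappa$, we get $|\Delta_j|\lesssim\kappa$. This proves the claim.

\emph{Step 5: division.} The polynomial $u-c$ has bounded degree and norm comparable to one. By compactness, each point of $\frac12U'$ is the centre of a closed linear disc in $U'$ on whose boundary $|u-c|\gtrsim1$. The maximum principle, on these discs and on their preimages in $X_1\cap U$, gives
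\[
|Eg_c|\lesssim1\text{ on }\tfrac12U,\qquad |g_c|\lesssim1\text{ on }X\cap\tfrac12U.
\]
By Cartan's extension theorem and the open mapping theorem, $g_c$ has a holomorphic extension $G_c$ to $\frac14U$ with $|G_c|\le C_X$. The constant $C_X$ depends on $X$, but not on $c$. Choose $c$ so small that $|c|C_X\le1$. Then $f_c+Eg_c-cG_c$ extends $h$ to $\frac14U$, with a bound depending only on $d$ and $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
If $F$ induces an isomorphism, then \eqref{e:Npoint} holds for every $S$, because $\M_S$ and $\M_{F(S)}$ are quotients of $\M_V$ and $\M_W$.

Conversely, assume \eqref{e:Npoint} with $N$ from Lemma \ref{l:fin}, and let $a\in V$. On each set of at most $N$ points, every coordinate of $\f_{F(a)}\circ F$ agrees with a multiplier of norm at most $C$. Apply Lemma \ref{l:fin} on $\f_a(V)$. It shows that $\f_{F(a)}\circ F$ extends to $B(a,r)$ with a bound independent of $a$. The extension vanishes at $a$, so it maps a smaller ball of fixed radius into $\B_d$. Thus $F$ is uniformly holomorphic. The same holds for $F^{-1}$, and Theorem \ref{t:iso} applies.
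\end{proof}

\subsection{Proof of Theorem \ref{t:surf}}
\begin{again}{t:surf}
There are uniformly biholomorphic unions of two quadric surfaces in $\B_4$ whose multiplier algebras are not isomorphic.
\end{again}
\begin{proof}
The projective map $(\tau,z)\mapsto(\tau-1,\sqrt2z)/(\tau+1)$ identifies the domain $\{(\tau,z)\in\C\times\C^2:2\Re\tau>|z|^2\}$ with $\B_3$. Up to a rescaling, which does not affect multipliers, the kernel of $H^2_3$ becomes $(\tau+\bar\tau'-\langle z,z'\rangle)^{-1}$. For $j=1,2$ let $V_j$ be the quadric
\[
\tau=j+\tfrac12(z_1^2+z_2^2).
\]
It is parametrized by the connected tube $|\Im z|^2<j$. The kernel between $z\in V_j$ and $z'\in V_l$ is
\[
k_{jl}(z,z')=\Big(j+l+\tfrac12(z_1-\bar z_1')^2+\tfrac12(z_2-\bar z_2')^2\Big)^{-1}.
\]

First, $\dist(V_1,V_2)>0$. For $z\in V_1$ and $z'\in V_2$ put $y=\Im z$, $y'=\Im z'$, $s=1-|y|^2$ and $s'=2-|y'|^2$. Estimating the real part of $1/k_{12}$, we get
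\[
1-\tanh^2\dist(z,z')=\frac{|k_{12}(z,z')|^2}{k_{11}(z,z)k_{22}(z',z')}\le\frac{4ss'}{(s+s'+\frac12|y-y'|^2)^2}.
\]
Since $s+s'\le3$, the right-hand side can tend to one only if $y-y'\to0$ and $s-s'\to0$. This is impossible, because $s'-s=1+|y|^2-|y'|^2$.

Next, the indicator $\chi$ of $V_1$ is not a multiplier on $V_1\cup V_2$. Let $m_j$ be the integral of the kernel functions at the points of $V_j$ over $z=x\in\mathbb R^2$, $|x|<R$. As $R\to\infty$,
\[
\|m_1\|^2=\iint_{|x|,|x'|<R}\frac{dx\,dx'}{2+\frac12|x-x'|^2}\asymp R^2\log R.
\]
On the other hand, $k_{11}-2k_{12}+k_{22}$ is an integrable function of $x-x'\in\mathbb R^2$. Hence $\|m_1-m_2\|^2=O(R^2)$. If $\chi$ were a multiplier, the adjoint of its multiplication operator would send $m_1-m_2$ to $m_1$, a contradiction. So the only idempotents of $\M_{V_1\cup V_2}$ are $0$ and $1$.

Regard $\B_3$ as the slice $\{z_4=0\}$ of $\B_4$, and let $b=(0,0,0,\frac12)$. The automorphism $\f_b$ maps this slice onto $\{z_4=\frac12\}$. Put $V=V_1\cup V_2$ and $W=V_1\cup\f_b(V_2)$. In each variety the two pieces are a positive distance apart. So the map equal to the identity on $V_1$ and to $\f_b$ on $V_2$ is a uniform biholomorphism. However, $2z_4$ is a non-trivial idempotent in $\M_W$.
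\end{proof}

\subsection{Proof of Corollary \ref{c:discs}}
\begin{proof}
The conditions are necessary by \cite[Theorems 1 and 3]{Mir24}. Assume that they hold. By Theorem \ref{t:iso} and symmetry, it is enough to show that $F=g\circ f^{-1}$ is uniformly holomorphic. By compactness we only need to consider points $a=f(\z_0)$ close to the sphere. Positivity of $A_f$ and $A_g$ gives $\rho(a)\asymp1-|\z_0|\asymp\rho(F(a))$. It also shows that $\ell(\z)=\langle f(\z),a\rangle$ is bi-Lipschitz on a disc $U$ of fixed radius about $\z_0$.

Suppose that $f^{-1}(B(a,1))\subset U$. For small $r$ we have $|\langle z-a,a\rangle|\lesssim r\rho(a)$ on $B(a,r)$. So $z\mapsto g(\ell^{-1}(\langle z,a\rangle))$ is the required extension.

Otherwise $B(a,1)$ meets two branches of $f$ near a self-crossing $p=f(\xi_1)=\dots=f(\xi_k)$. Independence of the tangent vectors implies that there are finitely many self-crossings and that $|a-p|\lesssim\rho(a)^{1/2}$. Let $q=g(\xi_1)$, and choose a complement $G\subset p^\perp$ to the span of the $f'(\xi_j)$. By the inverse function theorem, the formula
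\[
\Psi\Big(p+\sum_j(f(\xi_j+t_j)-p)+v\Big)=q+\sum_j(g(\xi_j+t_j)-q),\qquad v\in G,
\]
defines a holomorphic extension of $F$ to a neighbourhood of $p$. We have $A_g(\xi_j)=cA_f(\xi_j)$ with one constant $c$, and therefore
\[
1-\langle\Psi(z),q\rangle=c\,(1-\langle z,p\rangle)+O(|z-p|^2).
\]
For $z\in B(a,1)$ it follows that
\[
|\Psi(z)-F(a)|\lesssim\rho(a)^{1/2},\qquad|\langle\Psi(z)-F(a),F(a)\rangle|\lesssim\rho(a).
\]
Thus $L_{F(a)}^{-1}\circ\Psi$ is bounded on $B(a,1)$ and vanishes at $a$. By the Schwarz lemma, $\Psi(B(a,r))\subset\B_d$ for some $r$ independent of $a$.
\end{proof}

\end{document}
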